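\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\bbr}{\mathbb R}
\newcommand{\bbz}{\mathbb Z}
\newcommand{\bbn}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{A Short Proof of the Extremal Limit Theorem for\\ Moderately Heavy Tails under Long-Range Dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider long range dependent infinitely divisible sequences with moderately heavy tails in the Gumbel maximum domain of attraction. Chen \cite{Che25} proved that their empirical sup-measures have a non-Gumbel limit. We give a short proof of this theorem under a weaker tail assumption. The upper bound is one union bound over time, and the lower bound is a second moment estimate. The same two bounds show that the partial maxima always converge in the $M_1$ topology. They also give a necessary and sufficient condition for $J_1$ convergence, which fails for some of the tails admitted in \cite{Che25}.
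\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Extremes under Long Range Dependence}

We study the extremes of stationary sequences of the form
\begin{equation}\label{eq:model}
X_t=\int \one(y_t=0)\,\mathcal N(dy),\qquad t\in\bbz,
\end{equation}
where $\mathcal N$ is an infinitely divisible random measure on the path space of a null-recurrent Markov chain. A large atom of $\mathcal N$ is felt at every visit of its path to $0$. The return time to $0$ has tail index $\beta\in(0,1)$, and the memory lengthens as $\beta$ grows.

The model goes back to \cite{RS96}. For stable noise and $\beta<1/2$, its functional extremal limits were found in \cite{OS15} and \cite{LS16}. Samorodnitsky and Wang \cite{SW19} treated regularly varying tails for every $\beta$, with a limit built from intersections of stable regenerative sets. In the Gumbel maximum domain of attraction, Chen and Samorodnitsky dealt with $\beta<1/2$, for log-normal-type tails in \cite{CS22} and for semi-exponential tails in \cite{CS24}.

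The closest work is that of Chen \cite{Che25}, who carried the results of \cite{CS22} over to $\beta\in(\frac{m-1}{m},\frac{m}{m+1})$ with $m\ge2$. In this range an extreme value consists of $m$ large jumps, which determine the limit, and one smaller jump, which only shifts the centering. This picture, the limit object and the normalization are due to \cite{CS22,Che25}. So is the idea of locating the smaller jump as the first further path that meets the other $m$.

The aim of this paper is a short proof of the main result of \cite{Che25}, the convergence of random sup-measures (Theorem 5.3 there, Theorem \ref{thm:rsm} below). The proof in \cite{Che25} is the only earlier one that we know. Ours differs from it in both halves.

\begin{itemize}
\item For the upper bound, \cite{Che25} divides the time points into three classes. It then uses a dyadic decomposition, tail bounds for the sizes of intersections, and a concave optimization for compound Poisson sums. We use only the law of the jumps present at a single time. An elementary inequality merges the smaller jumps into one (Lemma \ref{lem:f} (iii)), and one union bound covers all times.
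\item For the lower bound, \cite{Che25} finds the limit law of the index of the smaller jump through Mittag-Leffler limits, capacities and the subadditive ergodic theorem. We only bound that index from above, by the Cauchy--Schwarz inequality.
\end{itemize}

No result of \cite{Che25} or \cite{CS22} is used. Apart from textbook facts, we quote the renewal asymptotics \eqref{eq:renewal} and the results of \cite{SW19} on intersections of return times and regenerative sets. These do not involve the noise, and \cite{Che25} quotes them as well. Of the two conditions defining a moderately heavy tail in \cite{Che25}, we need only the first.

Theorem 5.4 of \cite{Che25} is a companion statement, which asserts $J_1$ convergence of the partial maxima. It does not hold in the stated generality. Theorem \ref{thm:ep} proves it in every case where it is true and gives $M_1$ convergence in all cases. A similar gap between the two topologies, with other causes, appears in \cite{Kri14} and \cite{OS15}.

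\subsection{Organization}

Section \ref{sec:tails} contains the estimates on the tails, and Section \ref{sec:rsm} describes the limit objects. Section \ref{sec:chains} treats the return times of the Markov chain. The limit theorems are stated and proved in Section \ref{sec:main}.

\subsection{Notations and Conventions}

\begin{itemize}
\item We set $\sup\emptyset=\max\emptyset=-\infty$, $\min\emptyset=\infty$ and $x^\pm=\max\{\pm x,0\}$.
\item $\mathsf{RV}_\alpha$ is the class of functions regularly varying at infinity with index $\alpha$.
\item We write $x_n\lesssim y_n$ if $\limsup x_n/y_n<\infty$, and $x_n\asymp y_n$ if also $y_n\lesssim x_n$. Constants $C$ may change from line to line.
\item Events $E_n$ hold \emph{with high probability} (w.h.p.) \emph{on} an event $G$ if $\PP(G\setminus E_n)\to0$. The symbols $o_P$ and $O_P$ on $G$ are understood likewise. A statement that holds w.h.p.\ on each of countably many events holds w.h.p.\ on their union.
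\end{itemize}

\section{Moderately Heavy Tails}\label{sec:tails}

\subsection{Definition and Properties}

\begin{assumption}[Tail of the L\'evy Measure]\label{ass:tail}
For some $c_\#>0$, the L\'evy measure $\nu$ satisfies
\[
\overline\nu(x)=\nu(x,\infty)=c_\#e^{-g(x)},\qquad g(x)=\int_1^x\frac{du}{h(u)}<\infty,\qquad x\ge1,
\]
where $h$ is positive and continuous on $(1,\infty)$, $h\in\mathsf{RV}_1$ and $h(x)=o(x)$.
\end{assumption}

Assumption 5.1 (ii) of \cite{Che25} implies this one. It also requires a representation of the quantile function with further regularity and growth conditions (Definition 2.4 (ii) there), which we drop.

Let $f=g^{-1}$ on $[0,\infty)$ and $f=0$ on $(-\infty,0)$. Then $f$ is nondecreasing on $\bbr$, and
\[
f'(s)=h(f(s))\quad(s>0),\qquad V(z):=(1/\overline\nu)^\leftarrow(z)=f\big(\log(c_\#z)\big)\quad(z>1/c_\#).
\]

\begin{lemma}\label{lem:f}
Under Assumption \ref{ass:tail}, the following hold, with limits taken as $s\to\infty$.
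\begin{itemize}
\item[\rm(i)] $\big(f(s+x)-f(s)\big)/f'(s)\to x$ for every $x\in\bbr$.
\item[\rm(ii)] $f'(s)/s\to\infty$, and $\sup_{[1,\lambda s]}f'=o\big(\inf_{[s,\infty)}f'\big)$ for every $\lambda\in(0,1)$.
\item[\rm(iii)] For every $\epsilon>0$ there is $C_\epsilon>0$ such that
\[
f(s)+f(r)\le f(s+\epsilon r+C_\epsilon)\qquad\text{whenever }0\le r\le s.
\]
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:f}]
Since $h\in\mathsf{RV}_1$, we have $\sup_{[f(1),z]}h\sim h(z)\sim\inf_{[z,\infty)}h$ and $z/h(z)=o(g(z))$; see Theorem 1.5.3 and Proposition 1.5.9a in \cite{BGT87}. With $z=f(s)$, these read
\begin{equation}\label{eq:karamata}
\sup_{[1,s]}f'\sim f'(s)\sim\inf_{[s,\infty)}f',\qquad \frac{sf'(s)}{f(s)}\to\infty.
\end{equation}

\textbf{Part (i).} By $h(z)=o(z)$ and the uniform convergence theorem for regular variation,
\[
g(z+xh(z))-g(z)=\int_0^x\frac{h(z)}{h(z+vh(z))}\,dv\to x\qquad\text{as }z\to\infty.
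\]
Put $z=f(s)$ and invert this monotone relation.

\textbf{Part (ii).} Integrating $f'/f$ and using \eqref{eq:karamata} gives $f(s)/s^2\to\infty$ and $f(\lambda s)=o(f(s))$. The former implies $f'(s)/s\to\infty$. The latter implies $f'(\lambda s)=o(f'(s))$, because $h\in\mathsf{RV}_1$. Now apply the first half of \eqref{eq:karamata}.

\textbf{Part (iii).} By \eqref{eq:karamata} there is $r_0$ such that, for $s\ge r\ge r_0$,
\[
f(s+\epsilon r)-f(s)\ge\epsilon r\inf_{[r,\infty)}f'\ge f(r).
\]
To cover $r<r_0$, choose $C_\epsilon$ with $(C_\epsilon-1)\inf_{[1,\infty)}f'\ge f(r_0)$.
\end{proof}

\subsection{Trimmed Sums}

Let $s_1>s_2>\cdots$ be the points of a Poisson process on $\bbr$ with intensity $c_\#e^{-s}ds$. The finitely many nonzero values $f(s_i)$ form a Poisson process whose intensity is the restriction of $\nu$ to $(1,\infty)$. We use two standard facts.
\begin{itemize}
\item[(P1)] The density of $s_k$ at $y$ is at most $c_\#^ke^{-ky}$. Hence $\PP(s_k>y)\le c_\#^ke^{-ky}$.
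\item[(P2)] Given $s_k$, the points below $s_k$ are distributed as an independent copy of the process restricted to $(-\infty,s_k)$.
\end{itemize}

\begin{proposition}[Tails of Trimmed Sums]\label{prop:trim}
Let $S_k=\sum_{i\ge k}f(s_i)$. For each $k\in\bbn$ there is $C$ such that
\[
\PP\big(S_k>f(x)\big)\le Ce^{-kx},\qquad x\in\bbr.
\]
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:trim}]
Take $\epsilon=1/(2k)$ and $\psi(r)=(\epsilon r+C_\epsilon)\one(r\ge0)$. Repeated use of Lemma \ref{lem:f} (iii) gives
\[
S_k\le f\Big(s_k+\sum_{i>k}\psi(s_i)\Big).
\]
Let $W$ be an independent copy of $\sum_{i\ge1}\psi(s_i)$. By (P2) and (P1),
\[
\PP\big(S_k>f(x)\big)\le\PP(s_k>x-W)\le c_\#^ke^{-kx}\,\EE e^{kW}.
\]
Finally, $\log\EE e^{kW}=c_\#\int_0^\infty(e^{r/2+kC_\epsilon}-1)e^{-r}dr<\infty$.
\end{proof}

For $k=1$, such a bound is familiar from the theory of subexponential laws \cite{EGV79}. Spending half of the exponent on the smaller terms is in the spirit of Pitman's criterion \cite{Pit80}.

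\section{Random Sup-Measures}\label{sec:rsm}

For the rest of the paper, fix an integer $m\ge1$ and let
\begin{equation}\label{eq:beta}
\beta\in\Big(\frac{m-1}{m},\frac{m}{m+1}\Big),\qquad \beta_*=1-m(1-\beta),\qquad\text{so that}\quad 0<\beta_*<\frac1{m+1}<1-\beta.
\end{equation}
Let $\cJ$ be the countable family of $m$-element subsets of $\bbn$.

\subsection{Stable Regenerative Sets}

Let $Z_j$, $j\in\bbn$, be copies of the closed range of a $\beta$-stable subordinator. Let $Q_j$ satisfy $\PP(Q_j\le q)=q^{1-\beta}$ on $[0,1]$, and take all these objects independent. For finite nonempty $J\subset\bbn$, put
\[
R_j=(Q_j+Z_j)\cap[0,1],\qquad R_J=\bigcap_{j\in J}R_j,\qquad \sigma_J=\min R_J.
\]
A fixed point a.s.\ lies outside $R_j$, since $Z_j$ is Lebesgue null and $Q_j$ has a density.

\begin{lemma}[Lemma 3.1 and Corollary B.3 in \cite{SW19}]\label{lem:R}
If $|J|>m$, then $R_J=\emptyset$ a.s. There is $p>0$ such that $\PP(\sigma_J\le q)=pq^{1-\beta_*}$ for all $J\in\cJ$ and $q\in[0,1]$.
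\end{lemma}

\subsection{Limit Objects}

A sup-measure on $[0,1]$ is a set function $B\mapsto\sup_{t\in B}\eta(t)$, where $\eta:[0,1]\to[-\infty,\infty]$ is upper semicontinuous. We give the space $\mathsf{SM}([0,1])$ of sup-measures the sup-vague topology. Random sup-measures converge weakly as soon as their values on any finite family of open intervals converge jointly in law; see Theorem 3.2 in \cite{OTV90}.

Let $\Gamma_1<\Gamma_2<\cdots$ be the arrival times of a unit rate Poisson process independent of $(R_j)$. Put $U_j=-\log\Gamma_j$ and $U_J=\sum_{j\in J}U_j$, and define
\begin{equation}\label{eq:limit}
\cM_\beta(B)=\sup\{U_J:J\in\cJ,\ R_J\cap B\ne\emptyset\},\qquad \cE_\beta(t)=\cM_\beta([0,t]).
\end{equation}
Since no point lies in more than $m$ of the sets $R_j$, these are the limits in \cite{Che25}. They have the following properties almost surely.
\begin{itemize}
\item Only finitely many $U_J$, $J\in\cJ$, exceed any given level, because $U_j\downarrow-\infty$. Thus the supremum in \eqref{eq:limit} is attained unless it is $-\infty$.
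\item Adding or removing the endpoints of a fixed interval $B$ does not change $\cM_\beta(B)$.
\item $\cE_\beta(t)$ is finite for $t>0$, by Lemma \ref{lem:R} applied to infinitely many disjoint sets $J$.
\end{itemize}

\section{Return Times of Null-Recurrent Markov Chains}\label{sec:chains}

\subsection{Construction}

Consider an irreducible, aperiodic, null-recurrent Markov chain on $\bbz$, with invariant measure $(\pi_i)$ normalized by $\pi_0=1$. Let $\PP_i$ be the law of its two-sided path $y=(y_t)$ given $y_0=i$. The measure $\mu=\sum_i\pi_i\PP_i$ on $\bbz^\bbz$ is shift invariant. Let $\varphi=\min\{t\ge1:y_t=0\}$.

\begin{assumption}[Return Times]\label{ass:chain}
With $\beta$ as in \eqref{eq:beta} and $L$ slowly varying,
\[
\PP_0(\varphi>n)=n^{-\beta}L(n),\qquad \sup_{n\ge1}\frac{n\PP_0(\varphi=n)}{\PP_0(\varphi>n)}<\infty.
\]
\end{assumption}

Put $w_n=\mu(y_t=0\text{ for some }0\le t\le n)$ and $u(n)=\PP_0(y_n=0)$. By Lemma 3.3 in \cite{RSX00} and Theorem B in \cite{Don97},
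\begin{equation}\label{eq:renewal}
w_n\sim\frac{n^{1-\beta}L(n)}{1-\beta},\qquad u(n)\sim\frac{n^{\beta-1}}{\Gamma(\beta)\Gamma(1-\beta)L(n)}.
\end{equation}
Let $(\vartheta_n)$ be any sequence with
\begin{equation}\label{eq:vartheta}
\vartheta_n\asymp n/w_n^m.
\end{equation}
The sequence $\vartheta_n$ of \cite{Che25} is asymptotic to a constant multiple of $n^{\beta_*}/L(n)^m$, so it is one such choice. From $u(n)\asymp1/w_n$ and $(m+1)(1-\beta)>1$ we get
\begin{equation}\label{eq:sums}
\sum_{k\ge0}u(k)^{m+1}<\infty,\qquad \vartheta_n\lesssim\sum_{0\le k\le\delta n}u(k)^m\quad\text{for every }\delta>0.
\end{equation}

Let $\mu_n$ be $\mu/w_n$ restricted to the paths that visit $0$ during $[0,n]$. Let $I_{j,n}$, $j\in\bbn$, be the zero sets in $\{0,\dots,n\}$ of independent paths with law $\mu_n$, and put $I_{J,n}=\bigcap_{j\in J}I_{j,n}$. By shift invariance and the Markov property,
\begin{equation}\label{eq:twopoint}
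\PP(s,t\in I_{j,n})=u(|t-s|)/w_n,\qquad 0\le s,t\le n.
\end{equation}
In particular, $\PP(t\in I_{j,n})=1/w_n$. For $J\in\cJ$, the set $I_{J,n}$ \emph{regenerates}: from any stopping time that belongs to it, it continues up to time $n$ as a fresh renewal process with renewal probabilities $u(k)^m$.

\subsection{Intersections}

\begin{lemma}[Theorem 5.4 in \cite{SW19}]\label{lem:SW}
For every $k\in\bbn$, jointly over the nonempty sets $J\subset\{1,\dots,k\}$, we have $n^{-1}I_{J,n}\Rightarrow R_J$ in the Fell topology on the closed subsets of $[0,1]$.
\end{lemma}

By Skorokhod's representation theorem on a countable product space, we assume from now on that this convergence is almost sure for all finite $J$. Thus, a.s., for open $B$ and closed $F$ in $[0,1]$,
\begin{equation}\label{eq:fell}
\begin{aligned}
R_J\cap B\neq\emptyset&\ \Longrightarrow\ I_{J,n}\cap nB\ne\emptyset\ \text{ for all large }n,\\
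R_J\cap F=\emptyset&\ \Longrightarrow\ I_{J,n}\cap nF=\emptyset\ \text{ for all large }n.
\end{aligned}
\end{equation}

The next proof uses the classical second moment bound for hitting probabilities; see, for example, \cite{BPP95}.

\begin{proposition}[The Next Path to Meet an Intersection]\label{prop:hit}
Fix $J\in\cJ$, an interval $B=(q,q')\subset[0,1]$ and positive integers $N_n=o(\vartheta_n)$. Let $A_n$ consist of the first $N_n$ points of $I_{J,n}\cap nB$, or of all its points if there are fewer. Then, on $\{R_J\cap B\ne\emptyset\}$,
\[
j_n:=\min\{j>\max J:I_{j,n}\cap A_n\ne\emptyset\}=O_P(w_n/N_n).
\]
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:hit}]
Write $N=N_n$ and fix $\delta>0$. Let $K_n$ count the points in $[0,\delta n]$ of a renewal process started at $0$ with renewal probabilities $u(k)^m$. If $K_n>iN$, then each of the first $i$ blocks of $N$ steps has length at most $\delta n$. Hence $\PP(K_n>iN)\le\PP(K_n>N)^i$. Summing over $i\ge0$ and using \eqref{eq:sums}, we obtain
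\[
\PP(K_n\le N)\le N/\EE K_n\to0.
\]
If $R_J$ meets $(q,q'-\delta)$, then by \eqref{eq:fell} the first point of $I_{J,n}\cap nB$ eventually lies below $n(q'-\delta)$. Regenerating at that point, and then letting $\delta\downarrow0$, shows that $|A_n|=N$ w.h.p.\ on $\{R_J\cap B\ne\emptyset\}$.

Next let $H_n=\sum_{s,t\in A_n}u(|t-s|)$. Regenerating at each of the at most $N$ points of $A_n$ gives
\[
\EE H_n\le2N\sum_{k\ge0}u(k)^m\,u(k)\le CN.
\]
Given $A_n$, the variables $|I_{j,n}\cap A_n|$, $j>\max J$, are i.i.d. By \eqref{eq:twopoint}, they have mean $|A_n|/w_n$ and second moment $H_n/w_n$. If $|A_n|=N$, the Cauchy--Schwarz inequality shows that each is positive with probability at least $N^2/(w_nH_n)$. Therefore
\[
\EE\big[j_n-\max J;\ |A_n|=N\big]\le w_n\EE H_n/N^2\le Cw_n/N.
\]
Since $w_n/N\to\infty$, Markov's inequality finishes the proof.
\end{proof}

\section{Extremal Limit Theorems}\label{sec:main}

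\subsection{Formulation of Main Results}

Let Assumptions \ref{ass:tail} and \ref{ass:chain} hold. Let $\mathcal N$ be an independently scattered infinitely divisible random measure on $\bbz^\bbz$ with control measure $\mu$ and constant local characteristics. Its local L\'evy measure is $\nu$, and its Gaussian part and drift are arbitrary. Define $X_t$ by \eqref{eq:model}, and set
\[
a_n=h(V(w_n)),\qquad b_n=mV(w_n)+V(\vartheta_n),\qquad \xi_n(t)=\frac{X_t-b_n}{a_n}.
\]
The normalized empirical sup-measure and partial maxima are
\[
\widehat\cM_n(B)=\max_{t\in nB\cap\bbz}\xi_n(t),\qquad \widehat\cE_n(t)=\widehat\cM_n([0,t]).
\]

\begin{theorem}[Convergence of Random Sup-Measures]\label{thm:rsm}
We have $\widehat\cM_n\Rightarrow\cM_\beta$ in $\mathsf{SM}([0,1])$.
\end{theorem}

\begin{theorem}[Convergence of Extremal Processes]\label{thm:ep}
Let $0<T_1<T_2\le1$.
\begin{itemize}
\item[\rm(i)] We have $\widehat\cE_n\Rightarrow\cE_\beta$ in $D[T_1,T_2]$ with the $M_1$ topology.
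\item[\rm(ii)] If $V(\vartheta_n)/a_n\to0$, the convergence holds in the $J_1$ topology.
\item[\rm(iii)] If $V(\vartheta_n)/a_n\not\to0$, the sequence $(\widehat\cE_n)$ is not tight in the $J_1$ topology.
\end{itemize}
\end{theorem}

\begin{example}[Log-Normal and Super-Log-Normal Tails]
If $\overline\nu(x)=\exp(-(\log x)^\gamma)$ with $\gamma>1$, then $V(z)=\exp((\log z)^{1/\gamma})$ and $V(\vartheta_n)/a_n\to0$. So $J_1$ convergence holds.

If $\overline\nu(x)=\exp(-\exp((\log x)^\gamma))$ with $0<\gamma<1$, then
\[
V(z)=\exp\big((\log\log z)^{1/\gamma}\big),\qquad \log\frac{V(w_n)}{a_n}\sim\log\log n,\qquad \log\frac{V(w_n)}{V(\vartheta_n)}\asymp(\log\log n)^{1/\gamma-1}.
\]
Thus $J_1$ convergence holds for $\gamma<1/2$ and fails for $\gamma>1/2$. These tails belong to Example 2.7 of \cite{Che25}, so $\gamma>1/2$ gives a counterexample to Theorem 5.4 there. The argument for that theorem treats the running maximum along $I_{J,n}$ as a path with a single jump, which is true only of its limit.
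\end{example}

\subsection{Series Representation}

Put $\ell_n=\log(c_\#w_n)$ and $\kappa_n=\log(c_\#\vartheta_n)$. For large $n$ we have $a_n=f'(\ell_n)$ and $b_n=mf(\ell_n)+f(\kappa_n)$. By \eqref{eq:renewal} and \eqref{eq:vartheta},
\begin{equation}\label{eq:budget}
m\ell_n+\kappa_n=\log n+O(1),\qquad \ell_n\sim(1-\beta)\log n,\qquad \kappa_n\sim\beta_*\log n.
\end{equation}
Hence Lemma \ref{lem:f} (ii) gives
\begin{equation}\label{eq:flat}
\log n=o(a_n),\qquad \sup_{[1,\kappa_n]}f'=o(a_n).
\end{equation}

The jumps of $\mathcal N$ larger than $1$, together with their paths, form a Poisson process with intensity $\nu|_{(1,\infty)}\otimes\mu$. This process is independent of the rest of $\mathcal N$; see Chapter 3 of \cite{Sam16}. The points $\ell_n+U_j$ form a Poisson process with intensity $w_nc_\#e^{-s}ds$. Keeping only the paths that visit $0$ during $[0,n]$, we may therefore take, for each $n$,
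\begin{equation}\label{eq:series}
X_t=X_t^\circ+\sum_{j\ge1}f(\ell_n+U_j)\one(t\in I_{j,n}),\qquad 0\le t\le n.
\end{equation}
Here $X^\circ$, $(U_j)$ and the family of all sets $I_{j,n},R_j$ are independent, and $(U_j)$ is the sequence used in \eqref{eq:limit}. The process $X^\circ$ is stationary and infinitely divisible. The L\'evy measure of $X_0^\circ$ vanishes on $(1,\infty)$, so $\EE e^{X_0^\circ}<\infty$ by Theorem 25.17 in \cite{Sat13}. Consequently,
\begin{equation}\label{eq:light}
\PP\Big(\max_{0\le t\le n}X_t^\circ>\log n+K\Big)\le Ce^{-K},\qquad K>0.
\end{equation}

Set $U_{j,n}=(f(\ell_n+U_j)-f(\ell_n))/a_n$ and $U_{J,n}=\sum_{j\in J}U_{j,n}$. Then $U_{j,n}$ is nonincreasing in $j$, and $U_{j,n}\to U_j$ a.s.\ by Lemma \ref{lem:f} (i). For $J\in\cJ$, define the remainder
\[
\rho_{J,n}(t)=\sum_{j\notin J}f(\ell_n+U_j)\one(t\in I_{j,n})\ge0.
\]
With this notation, \eqref{eq:series} gives
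\begin{equation}\label{eq:split}
\xi_n(t)=U_{J,n}+\frac{\rho_{J,n}(t)-f(\kappa_n)+X_t^\circ}{a_n},\qquad t\in I_{J,n}.
\end{equation}

\subsection{Lower Bound}

Consider integers $N_n$ such that
\begin{equation}\label{eq:N}
N_n\to\infty,\qquad N_n=o(\vartheta_n),\qquad \frac{f(\kappa_n)-f(\log N_n)}{a_n}\to c\in[0,\infty).
\end{equation}
By \eqref{eq:flat}, we obtain $c=0$ by letting $\kappa_n-\log N_n\to\infty$ slowly enough. Positive values of $c$ are needed only for Theorem \ref{thm:ep} (iii).

\begin{proposition}\label{prop:lower}
Assume \eqref{eq:N}, and let $J$, $B$ and $A_n$ be as in Proposition \ref{prop:hit}. Then, on $\{R_J\cap B\ne\emptyset\}$,
\[
\max_{t\in A_n}\xi_n(t)\ge U_J-c-o_P(1).
\]
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
Since $\sup_j\Gamma_j/j<\infty$ a.s., Proposition \ref{prop:hit} gives $\ell_n+U_{j_n}\ge\log N_n-O_P(1)$. Let $t_n=\min(A_n\cap I_{j_n,n})$. By \eqref{eq:flat},
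\[
\rho_{J,n}(t_n)\ge f(\ell_n+U_{j_n})\ge f(\log N_n)-o_P(a_n).
\]
The time $t_n$ is independent of the stationary process $X^\circ$, so $X^\circ_{t_n}=O_P(1)$. Insert these bounds into \eqref{eq:split}.
\end{proof}

\subsection{Upper Bound}

For $0\le t\le n$, let $J_n(t)\in\cJ$ consist of the $m$ smallest indices $j$ with $t\in I_{j,n}$.

\begin{proposition}\label{prop:upper}
For all $\epsilon>0$ and $x\in\bbr$, w.h.p.,
\[
\xi_n(t)\le(U_{J_n(t)}+\epsilon)\vee x\qquad\text{for all }0\le t\le n.
\]
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
Let $s_1(t)>s_2(t)>\cdots$ be the points $\ell_n+U_j$ with $t\in I_{j,n}$. By thinning, for each $t$ they form a Poisson process with intensity $c_\#e^{-s}ds$. Its trimmed sum $S_{m+1}(t)$ is the remainder $\rho_{J,n}(t)$ for $J=J_n(t)$. Put
\[
\tau_n=\frac{m\ell_n+\kappa_n}{m+1},\qquad d_n=\frac{\ell_n-\tau_n}{2},\qquad D(t)=(\ell_n-s_m(t))^+\wedge d_n,
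\]
and note that $\kappa_n+2md_n=\tau_n$.

\textbf{Step 1.} Fix $K>0$. We claim that, outside an event of probability at most $Ce^{-K}$,
\begin{equation}\label{eq:good}
S_{m+1}(t)\le f\big(\kappa_n+2mD(t)+K\big)\quad\text{and}\quad X_t^\circ\le\log n+K\qquad\text{for all }0\le t\le n.
\end{equation}
There is one estimate for each of the two possible values of $D(t)$. Proposition \ref{prop:trim} with $k=m+1$ gives
\[
\PP\big(S_{m+1}(t)>f(\tau_n+K)\big)\le Ce^{-K-m\ell_n-\kappa_n}.
\]
By (P2), given $s_m(t)$, the sum $S_{m+1}(t)$ is stochastically dominated by an independent copy of $S_1$. So (P1) and Proposition \ref{prop:trim} with $k=1$ give
\begin{align*}
\PP\Big(S_{m+1}(t)>f\big(\kappa_n+2m(\ell_n-s_m(t))^++K\big)\Big)
&\le C\int_\bbr e^{-my}\,e^{-\kappa_n-2m(\ell_n-y)^+-K}\,dy\\
&=Ce^{-K-m\ell_n-\kappa_n}\int_\bbr e^{-m|z|}\,dz.
\end{align*}
By \eqref{eq:budget}, both bounds are at most $Ce^{-K}/n$. Summing over $t$ and adding \eqref{eq:light} proves the claim.

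\textbf{Step 2.} Let $\overline a_n=\sup_{[1,\tau_n+K]}f'$ and $\underline a_n=\inf_{[\ell_n-d_n,\infty)}f'\le a_n$. By \eqref{eq:beta} and \eqref{eq:budget}, the ratio $\tau_n/(\ell_n-d_n)$ has a limit smaller than $1$. Hence $\overline a_n=o(\underline a_n)$ by Lemma \ref{lem:f} (ii).

Write $J=J_n(t)$, so that $s_m(t)=\ell_n+U_{\max J}$. Then
\[
\underline a_nD(t)\le f(\ell_n)-f(\ell_n-D(t))\le a_nU^-_{\max J,n}.
\]
On the event \eqref{eq:good}, it follows that
\[
\frac{S_{m+1}(t)-f(\kappa_n)}{a_n}\le\frac{\overline a_n\,(K+2mD(t))}{a_n}\le\frac{\overline a_n}{\underline a_n}\big(K+2mU^-_{\max J,n}\big).
\]
By \eqref{eq:split} and \eqref{eq:flat}, there are deterministic $\delta_n\to0$ such that, on this event,
\begin{equation}\label{eq:key}
\xi_n(t)\le U_{J,n}+\delta_n\big(1+U^-_{\max J,n}\big),\qquad J=J_n(t),\quad 0\le t\le n.
\end{equation}

\textbf{Step 3.} For each fixed $J$, the right side of \eqref{eq:key} tends to $U_J$ a.s. Choose a random $k$ with $U_k<0$ and $(m-1)U_1+U_k/2+1<x$. Once $\delta_n\le1/2$, the right side is at most
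\[
(m-1)U_{1,n}+U_{k,n}/2+1
\]
for every $J$ with $\max J\ge k$, and this bound is eventually below $x$. Only finitely many $J$ remain. So, a.s.\ for all large $n$, the right side of \eqref{eq:key} is at most $(U_J+\epsilon)\vee x$ for all $J\in\cJ$ at once. The assertion therefore fails with probability at most $Ce^{-K}+o(1)$, and $K$ is arbitrary.
\end{proof}

\subsection{Proofs of Main Theorems}

\begin{proof}[Proof of Theorem \ref{thm:rsm}]
Let $B\subset[0,1]$ be an interval with endpoints $q<q'$, and fix $\epsilon>0$ and $x\in\bbr$. Unless it is $-\infty$, the value $\cM_\beta(B)$ a.s.\ equals $U_J$ for some $J\in\cJ$ with $R_J\cap(q,q')\neq\emptyset$. Since $\cJ$ is countable, Proposition \ref{prop:lower} with $c=0$ gives, w.h.p.,
\[
\widehat\cM_n(B)\ge\cM_\beta(B)-\epsilon.
\]
In the other direction, only finitely many $J$ satisfy $U_J>\cM_\beta(B)\vee(x-\epsilon)$. For each of them $R_J$ misses $[q,q']$, so $I_{J,n}$ eventually misses $nB$ by \eqref{eq:fell}. Since $t\in I_{J_n(t),n}$, Proposition \ref{prop:upper} gives, w.h.p.,
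\[
\widehat\cM_n(B)\le(\cM_\beta(B)+\epsilon)\vee x.
\]
We conclude that
\begin{equation}\label{eq:inprob}
\widehat\cM_n(B)\to\cM_\beta(B)\quad\text{in probability in }[-\infty,\infty].
\end{equation}
This implies joint convergence for finitely many intervals, and hence the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ep}]
\textbf{Part (i).} For nondecreasing functions, $M_1$ convergence follows from pointwise convergence on a dense set containing the endpoints; see Corollary 12.5.1 in \cite{Whi02}. By \eqref{eq:inprob}, every subsequence has a further subsequence along which this holds a.s.

\medskip
\textbf{Part (ii).} Let $\sigma_{J,n}=n^{-1}\min I_{J,n}$. By \eqref{eq:fell}, $\sigma_{J,n}\to\sigma_J$ a.s. Fix $x\in\bbr$ and put
\[
\cE_n^x(t)=x\vee\max\{U_J:J\in\cJ,\ \sigma_{J,n}\le t\}.
\]
When $\sigma_{J,n}<\infty$, apply \eqref{eq:split} at the time $n\sigma_{J,n}$, which is independent of $X^\circ$. Since $\rho_{J,n}\ge0$ and $f(\kappa_n)=o(a_n)$, we get $\xi_n(n\sigma_{J,n})\ge U_J-o_P(1)$. Only the finitely many $J$ with $U_J>x$ matter, so Proposition \ref{prop:upper} yields
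\[
\sup_{0\le t\le1}\big|(\widehat\cE_n(t)\vee x)-\cE^x_n(t)\big|\to0\quad\text{in probability}.
\]
By Lemma \ref{lem:R}, the finite values $\sigma_J$, $J\in\cJ$, are a.s.\ distinct and different from $T_1$ and $T_2$. A piecewise linear time change matching $\sigma_{J,n}$ with $\sigma_J$ then shows that $\cE_n^x\to\cE_\beta\vee x$ a.s.\ in the $J_1$ topology. By \eqref{eq:inprob}, truncation at $x$ changes $\widehat\cE_n$ or $\cE_\beta$ on $[T_1,T_2]$ with probability at most $\PP(\cE_\beta(T_1)\le x)+o(1)$. Let $x\to-\infty$.

\medskip
\textbf{Part (iii).} We show that $\widehat\cE_n$ takes a value strictly inside a jump of $\cE_\beta$. Pass to a subsequence along which $f(\kappa_n)\ge2ca_n$ for some $c>0$, and define $r_n$ by $f(r_n)=f(\kappa_n)-ca_n$. Then $r_n\to\infty$, and $\kappa_n-r_n\to\infty$ by \eqref{eq:flat}. Thus $N_n=\lceil e^{r_n}\rceil$ satisfies \eqref{eq:N}.

Take $J=\{1,\dots,m\}$ and $B=(T_1,T_2)$, and let $A_n$ be as in Proposition \ref{prop:hit}. We work on the event
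\[
G=\{\sigma_J\in B,\ U_m-U_{m+1}>2c\},
\]
which has positive probability by Lemma \ref{lem:R} and independence. The process $\rho_{J,n}$ is independent of $A_n$, and $\rho_{J,n}(t)\le S_1(t)$. Proposition \ref{prop:trim} and a union bound over $A_n$ give
\[
\PP\Big(\max_{t\in A_n}\rho_{J,n}(t)>f(\log N_n+K)\Big)\le Ce^{-K}.
\]
Combining this with \eqref{eq:flat}, \eqref{eq:light}, \eqref{eq:split} and Proposition \ref{prop:lower}, we find that $\max_{A_n}\xi_n=U_J-c+o_P(1)$ on $G$.

On $G$, every other $J'\in\cJ$ has $U_{J'}<U_J-2c$. So, by Proposition \ref{prop:upper}, the maximum of $\xi_n$ outside $I_{J,n}$ is at most $U_J-2c+o_P(1)$. Moreover, $A_n$ is eventually an initial segment of $I_{J,n}$, because $\sigma_J\in B$. With $v_n=n^{-1}\max A_n$, it follows that
\[
\widehat\cE_n(v_n)=U_J-c+o_P(1)\quad\text{on }G.
\]
Given $\delta>0$, choose random rationals $q<\sigma_J<q'$ in $B$ with $q'-q<\delta$. Then $\cE_\beta(q)<U_J-2c$ and $\cE_\beta(q')=U_J$. By \eqref{eq:inprob} and monotonicity, w.h.p.\ on $G$,
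\[
q<v_n<q',\qquad \widehat\cE_n(v_n)-\widehat\cE_n(q)>c/2,\qquad \widehat\cE_n(q')-\widehat\cE_n(v_n)>c/2.
\]
So, for every $\delta$, two successive increments larger than $c/2$ occur within time $\delta$ with probability at least $\PP(G)-o(1)$. By the description of $J_1$-compact sets in Theorem 12.4 of \cite{Bil99}, this rules out tightness.
\end{proof}

\begin{thebibliography}{EGV79}

\bibitem[BGT87]{BGT87} N.~H. Bingham, C.~M. Goldie and J.~L. Teugels. \emph{Regular Variation}. Cambridge University Press, 1987.

\bibitem[Bil99]{Bil99} P.~Billingsley. \emph{Convergence of Probability Measures}, 2nd edition. Wiley, 1999.

\bibitem[BPP95]{BPP95} I.~Benjamini, R.~Pemantle and Y.~Peres. Martin capacity for Markov chains. \emph{Ann. Probab.} 23:1332--1346, 1995.

\bibitem[Che25]{Che25} Z.-L. Chen. Moderately heavy extreme values under extreme long-range dependence. arXiv:2505.23103, 2025.

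\bibitem[CS22]{CS22} Z.~Chen and G.~Samorodnitsky. Extremal clustering under moderate long range dependence and moderately heavy tails. \emph{Stochastic Process. Appl.} 145:86--116, 2022.

\bibitem[CS24]{CS24} Z.-L. Chen and G.~Samorodnitsky. A new shape of extremal clusters for certain stationary semi-exponential processes with moderate long range dependence. \emph{Bernoulli} 30:1105--1153, 2024.

\bibitem[Don97]{Don97} R.~A. Doney. One-sided local large deviation and renewal theorems in the case of infinite mean. \emph{Probab. Theory Related Fields} 107:451--465, 1997.

\bibitem[EGV79]{EGV79} P.~Embrechts, C.~M. Goldie and N.~Veraverbeke. Subexponentiality and infinite divisibility. \emph{Z. Wahrsch. Verw. Gebiete} 49:335--347, 1979.

\bibitem[Kri14]{Kri14} D.~Krizmani\'c. Weak convergence of partial maxima processes in the $M_1$ topology. \emph{Extremes} 17:447--465, 2014.

\bibitem[LS16]{LS16} C.~Lacaux and G.~Samorodnitsky. Time-changed extremal process as a random sup measure. \emph{Bernoulli} 22:1979--2000, 2016.

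\bibitem[OS15]{OS15} T.~Owada and G.~Samorodnitsky. Maxima of long memory stationary symmetric $\alpha$-stable processes, and self-similar processes with stationary max-increments. \emph{Bernoulli} 21:1575--1599, 2015.

\bibitem[OTV90]{OTV90} G.~L. O'Brien, P.~J.~J.~F. Torfs and W.~Vervaat. Stationary self-similar extremal processes. \emph{Probab. Theory Related Fields} 87:97--119, 1990.

\bibitem[Pit80]{Pit80} E.~J.~G. Pitman. Subexponential distribution functions. \emph{J. Austral. Math. Soc. Ser. A} 29:337--347, 1980.

\bibitem[RS96]{RS96} J.~Rosi\'nski and G.~Samorodnitsky. Classes of mixing stable processes. \emph{Bernoulli} 2:365--377, 1996.

\bibitem[RSX00]{RSX00} S.~Resnick, G.~Samorodnitsky and F.~Xue. Growth rates of sample covariances of stationary symmetric $\alpha$-stable processes associated with null recurrent Markov chains. \emph{Stochastic Process. Appl.} 85:321--339, 2000.

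\bibitem[Sam16]{Sam16} G.~Samorodnitsky. \emph{Stochastic Processes and Long Range Dependence}. Springer, 2016.

\bibitem[Sat13]{Sat13} K.~Sato. \emph{L\'evy Processes and Infinitely Divisible Distributions}, revised edition. Cambridge University Press, 2013.

\bibitem[SW19]{SW19} G.~Samorodnitsky and Y.~Wang. Extremal theory for long range dependent infinitely divisible processes. \emph{Ann. Probab.} 47:2529--2562, 2019.

\bibitem[Whi02]{Whi02} W.~Whitt. \emph{Stochastic-Process Limits}. Springer, 2002.

\end{thebibliography}

\end{document}
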